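\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\ls}{\mathit{ls}}
\newcommand{\tll}{\mathit{tll}}
\newcommand{\Pt}{\mathit{Pt}}
\newcommand{\btw}{\ensuremath{\mathrm{SLRD}_{\mathit{btw}}}}

\begin{document}

\title{Small Counterexamples in Separation Logic\\ with Recursive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Separation Logic specifies linked data structures of unbounded size by means
of recursively defined predicates. Iosif, Rogalewicz and Simacek showed that
satisfiability and entailment are decidable when the definitions are
progressing, connected and established. Their proof goes through Monadic
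Second Order Logic on graphs of bounded tree width. Later proofs develop an
algebra of heap abstractions or a complete sequent calculus. This paper gives
a short proof whose only tool is the pigeonhole principle. We show, by cutting
and pasting derivation trees, that an invalid entailment has a counterexample
of computably bounded height. The argument allows disequalities and
existential quantifiers on both sides. It needs establishment only on the left
of the entailment, and progress and connectivity only on the right.
\end{abstract}

\section{Introduction}

Separation Logic \cite{reynolds02} is an assertion language for programs that
manipulate pointers. Its atom $x \mapsto (y_1,\ldots,y_k)$ describes one memory
cell, and its connective $*$ joins descriptions of disjoint parts of the
memory. Recursive definitions extend it to a logic, called SLRD, that can
describe structures of any size. Figure~\ref{fig:definitions} defines list
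segments, and trees with parent pointers and linked leaves.

\begin{figure}[h]
\[\begin{array}{rcl}
\ls(x,y) & ::= & x \mapsto y \\
 & | & \exists z .~ x \mapsto z * \ls(z,y) \\[1mm]
\tll(x,u,y,w) & ::= & x \mapsto (\nil,\nil,u,w) \wedge x = y \\
 & | & \exists l,r,z .~ x \mapsto (l,r,u,\nil) * \tll(l,x,y,z) * \tll(r,x,z,w)
\end{array}\]
\caption{Two recursive definitions. The second is taken from \cite{irs13}.}
\label{fig:definitions}
\end{figure}

Verification conditions in SLRD are entailments $\varphi \models \psi$, and
these are undecidable in general \cite{aghko14,irv14}. Iosif, Rogalewicz and
Simacek \cite{irs13} isolated a fragment \btw{} by three restrictions on the
definitions, namely \emph{progress}, \emph{connectivity} and
\emph{establishment}. Their main result is that satisfiability and entailment
are decidable in this fragment. The difficulty is that $\varphi$ and $\psi$ may
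build the same heap along unrelated derivation trees. For instance, they may
traverse a doubly-linked list from opposite ends.

We give a new proof of this result (Theorem~\ref{thm:main}), in two steps.
First, suppose that a heap is split into two parts that share only a bounded
set of locations. A derivation of $\psi$ follows pointers, so it passes between
the parts only a bounded number of times. The ways in which a part can be
entered and left make up its \emph{type}. There are boundedly many types, and
$\psi$ does not distinguish between parts of the same type. Second, each
subtree in a derivation of $\varphi$ splits the heap in just this manner. On a
long branch two subtrees must look alike, and replacing the larger by the
smaller shortens a counterexample. Hence a finite search decides the
entailment.

\subsubsection{Related Work}
The proof in \cite{irs13} bounds the tree width of the models, translates
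formulae into Monadic Second Order Logic (MSO) with the help of tree-walking
automata, and invokes the decidability of MSO on graphs of bounded tree width
\cite{courcelle90,seese91}. None of these steps occurs here. Satisfiability
alone was later shown to be decidable for arbitrary definitions \cite{bfgn14}.

The closest work is the direct decision procedure begun by Katelaan, Matheja
and Zuleger \cite{kmz19}, and corrected and completed by Matheja, Pagel and
Zuleger \cite{pz20,mpz23}. The idea of summarizing a heap by the roots and
holes of the forests of partial derivations that produce it comes from these
papers, as does the use of connectivity to bound the summaries. Our types are
a bare form of theirs. Echenim, Iosif and Peltier \cite{eip21a} use a related
abstraction, and Echenim and Peltier \cite{ep22} give a complete sequent
calculus with partially unfolded atoms; a calculus for a smaller class appears
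in \cite{tnk18}. The procedures of \cite{mpz23,eip21a,ep22} take doubly
exponential time, which is optimal \cite{eip20}. Imposing different
restrictions on the two sides of an entailment is studied in \cite{eip21b}.

All these procedures \emph{calculate} with partial derivations. To this end
they extend the logic with a form of separating implication. They then justify
either operations that compose abstractions and remove variables from them, or
a system of inference rules. Our simplification is that, for decidability, it
suffices to \emph{count} the types. No type is ever computed or composed with
another. We therefore need no auxiliary logic, no operations on types and no
normal form for the rules, and one exchange lemma takes their place. The price
is a running time that is elementary but not optimal. The pattern of the
argument is classical: it combines crossing sequences \cite{hennie65} with the
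pumping of context-free derivations \cite{bps61}. No result from the
literature is used in the proof.

\section{Preliminaries}

\subsubsection{Heaps and States.}
Let $\Loc$ be a countably infinite set of \emph{locations}, one of which is
$\nul$. A \emph{cell} has the form $\ell \mapsto (\ell_1,\ldots,\ell_k)$ with
$k \geq 1$. The location $\ell$ is its \emph{address}, and the locations
$\ell_i$ are its \emph{targets}. A \emph{heap} $h$ is a finite set of cells
whose addresses are pairwise distinct and different from $\nul$. We write
$\dom(h)$ for the set of its addresses, and $\loc(h)$ for the set of its
addresses and targets. Two heaps are \emph{disjoint} if they have no address in
common, and then $\uplus$ denotes their union. A \emph{state}
$\langle s,h\rangle$ consists of a heap and a \emph{store} $s$, which assigns a
location to each pointer variable under consideration, with $s(\nil)=\nul$.

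\subsubsection{Renamings.}
A \emph{renaming} is a permutation of $\Loc$ that maps $\nul$ to itself. It
acts on any object built from locations. It \emph{fixes} a set or a tuple if it
maps each of its members to itself. Every injective map from a finite set of
locations into $\Loc$ that sends $\nul$ to $\nul$ extends to a renaming.

\subsection{Syntax and Semantics of SLRD}

\subsubsection{Recursive Definitions.}
A \emph{system} is a finite set of \emph{rules}
\[
P(\vec{x}) ~::=~ \exists \vec{z} .~ \Sigma * P_1(\vec{y}_1) * \ldots *
P_m(\vec{y}_m) ~\wedge~ \Pi .
\]
The \emph{head} $\Sigma$ is a separating conjunction of points-to atoms
$\alpha \mapsto (\beta_1,\ldots,\beta_k)$, written $\emp$ if there are none; we
call $\alpha$ the \emph{source} of such an atom. The $m \geq 0$ predicate atoms
form the \emph{tail}, and $\Pi$ is a conjunction of equalities and
disequalities. Each term of the rule is a \emph{parameter} from $\vec{x}$, an
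\emph{existential variable} from $\vec{z}$, or $\nil$.

\subsubsection{Derivations.}
A \emph{ground atom} is a predicate applied to locations. An \emph{instance} of
a rule assigns a location to each variable, and $\nul$ to $\nil$, so that $\Pi$
holds. It turns $P(\vec{x})$ into a ground atom, its \emph{conclusion}. It also
turns the head into a list of cells, and the tail into a list of ground atoms,
its \emph{premises}.

\begin{definition}\label{def:derivation}
A \emph{partial derivation} is a finite ordered tree labeled with ground atoms,
in which some leaves other than the root may be declared \emph{open}. Each node
that is not open carries a rule instance. The conclusion of this instance is
the label of the node, and its premises are the labels of the children, in
order. A \emph{derivation of $A$} is a partial derivation with root label $A$
and no open leaves. A \emph{forest} is a finite, possibly empty, sequence of
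partial derivations.
\end{definition}

A tree or forest \emph{yields} a heap $h$ if the cells of its instances are the
cells of $h$, each occurring exactly once. We write $h \models A$ if some
derivation of $A$ yields $h$. This is the semantics of \cite{irs13}: a
derivation is an unfolding tree, together with values for the variables of its
characteristic formula.

The \emph{border} of a partial derivation is the list $(A;B_1,\ldots,B_k)$ of
the labels of its root and of its open leaves, from left to right. The border
of a forest is the sequence of the borders of its members.
Definition~\ref{def:derivation} relates a node only to its children, and
compares locations only for equality. Hence:
\begin{description}
\item[(R)] A renaming $\pi$ maps a forest with border $b$ that yields $h$ to a
forest with border $\pi b$ that yields $\pi h$. In particular, $h \models A$ if
and only if $\pi h \models \pi A$.
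\item[(S)] Inside a derivation of $A$, we may replace a partial derivation by
any other with the same border, reattaching the subtrees at the open leaves.
The result is again a derivation of $A$.
\end{description}

\subsubsection{Top Level Formulae.}
A closed SLRD \emph{formula} $\varphi$ has the shape of the right-hand side of
a rule, with pointer variables $\vec{u}$ in the role of parameters. A state
$\langle s,h\rangle$ is a \emph{model} of $\varphi$ if
$h \models P(s(\vec{u}))$, where $P$ is a new predicate with the single rule
$P(\vec{u}) ::= \varphi$. We call $\varphi$ \emph{satisfiable} if it has a
model, and write $\varphi \models \psi$ if all its models are models of $\psi$.

\section{Satisfiability and Entailment in \btw}

\subsection{The Three Restrictions}

Two terms of a rule are \emph{aliases} if their equality follows from the
equalities in $\Pi$. In particular, each term is an alias of itself. The
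fragment \btw{} of \cite{irs13} consists of the formulae over systems with the
following properties.
\begin{enumerate}
\item \emph{Progress}: the head of every rule is a single points-to atom.
\item \emph{Connectivity}: let a rule have the head
$\alpha \mapsto (\beta_1,\ldots,\beta_k)$ and a tail atom $Q(\vec{y})$. Then
there is an $i$ such that $y_i$ is an alias of some $\beta_j$ and, in every
rule of $Q$, the $i$-th parameter is an alias of the source of the head.
\item \emph{Establishment}: some parameter positions of the predicates can be
marked as \emph{allocated} so that the following holds in every rule. Each
existential variable and each allocated parameter is an alias either of a
source in the head, or of an argument in an allocated position of a tail atom.
\end{enumerate}

\paragraph{Example.}
The system of Fig.~\ref{fig:definitions} has all three properties. For
connectivity, take $i=1$ throughout. For establishment, mark the first position
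of $\ls$, and the first and third positions of $\tll$. \qed

\medskip
The restrictions enter the proof only through the next lemma. All proofs are
given in full in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:restrictions}
Let $t$ be a derivation of $A$.
\begin{enumerate}
\item[(a)] If the system is progressing and connected, then every node of $t$
carries exactly one cell, and the address of a child's cell is a target of its
parent's cell.
\item[(b)] If the system is established, then every location in $t$ is $\nul$,
an argument of $A$, or the address of a cell of $t$.
\end{enumerate}
\end{lemma}

\subsection{Counterexamples}\label{sec:counterexamples}

From now on, $\varphi \equiv \exists \vec{z} .\, \varphi_0$ is a formula over an
established system, with $\varphi_0$ quantifier-free, and $\psi$ is a formula
over a progressing and connected system. We work in the disjoint union of the
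two systems, and assume that the variables $\vec{z}$ do not occur in $\psi$.

Let $\psi'$ be obtained from $\psi$ by replacing each atom
$\alpha \mapsto (\beta_1,\ldots,\beta_k)$ with
$\Pt_k(\alpha,\beta_1,\ldots,\beta_k)$, where $\Pt_k$ is a new predicate with
the single rule $\Pt_k(x,\vec{y}) ::= x \mapsto (\vec{y})$. Let $\vec{x}$ list
$\vec{z}$ and the pointer variables of $\varphi$ and $\psi$, except $\nil$. We
add two more predicates:
\[
\Phi(\vec{x}) ::= \varphi_0 \qquad\qquad \Psi(\vec{x}) ::= \psi' .
\]
The rule of $\Phi$ has no existential variables, so
Lemma~\ref{lem:restrictions}(b) applies to derivations of $\Phi(\vec{a})$ and
to their subtrees. In a derivation of $\Psi(\vec{a})$ the root carries no cell,
and Lemma~\ref{lem:restrictions}(a) applies to each subtree below the root.

\begin{definition}
A \emph{counterexample} is a derivation of some ground atom $\Phi(\vec{a})$
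that yields a heap $h$ with $h \not\models \Psi(\vec{a})$.
\end{definition}
By construction, $\varphi \models \psi$ if and only if there is no
counterexample. By (R), renamings map counterexamples to counterexamples.

\section{From \btw{} to a Finite Search}

Let $p$ be the number of predicates, including the new ones. Let $n \geq 1$
bound their arities, the number of variables in a rule, and the number of tail
atoms in a rule. Choose once and for all two finite sets of locations
$F \subseteq X$ with $\nul \in F$, and a number $K$, such that
\[
|F| = 2n+1, \qquad K = |F| + n, \qquad |X| = |F| + nK .
\]
Thus $F$ has room for $\nul$ and the arguments of two atoms, and
$X \setminus F$ has room for the arguments of $K$ atoms.

\subsection{Closed Heaps and Types}

A heap $g$ is \emph{closed} if $\loc(g) \subseteq \dom(g) \cup F$. A location
outside $F$ that occurs in two closed heaps is an address in both. Therefore
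\begin{equation}\label{eq:share}
\loc(g_1) \cap \loc(g_2) \subseteq F
\qquad \mbox{for all disjoint closed heaps $g_1,g_2$.}
\end{equation}
A \emph{copy} of $g$ is its image under a renaming that fixes $F$. The border
of a forest is \emph{small} if it has at most $K$ occurrences of atoms in
total, and all their arguments lie in $X$.

\begin{definition}
The \emph{type} of a heap $g$ is the set $T(g)$ of all pairs
$\langle b,\, \dom(g^*) \cap X \rangle$ such that $g^*$ is a copy of $g$, $b$ is
small, and some forest with border $b$ yields $g^*$.
\end{definition}

All copies of a heap have the same type, and copies of closed heaps are closed.
A border is determined by the list of its atoms, with the roots flagged. Hence
all types are subsets of one set of size at most
\[
M = (2p\,|X|^n+1)^K \cdot 2^{|X|} .
\]

\paragraph{Example.}
Let $g \models \tll(\ell,\nul,e,\nul)$, where the root $\ell$ is the only
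address of $g$ in $F$, and $e \neq \ell$ is the leftmost leaf. For each
$e' \in X \setminus F$, some copy of $g$ has $e'$ as its leftmost leaf, and no
addresses in $X$ other than $\ell$ and $e'$. So $T(g)$ contains the border made
of the single atom $\tll(\ell,\nul,e',\nul)$, paired with $\{\ell,e'\}$. This
border mentions a location deep inside the heap. The second component records
that the location belongs to this heap and not to its surroundings. \qed

\subsection{Exchanging Subheaps}

Apart from the edges at its root, a derivation of $\Psi(\vec{a})$ can pass
between two disjoint closed heaps only at an address in $F$. The forest that it
leaves on either heap thus has, up to renaming, a small border. This is why
the type contains all that $\Psi$ can observe.

\begin{lemma}\label{lem:exchange}
Let $\vec{a}$ be a tuple over $F$. Let $h_0,g,g'$ be closed heaps such that
$h_0$ is disjoint from $g$ and from $g'$, and $T(g) = T(g')$. If
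$h_0 \uplus g' \models \Psi(\vec{a})$, then
$h_0 \uplus g \models \Psi(\vec{a})$.
\end{lemma}

\subsection{Shortening Counterexamples}

One subtree of a counterexample can stand in for another if, after renaming,
the two agree in three respects. They must have the same root label, so that
the result is a derivation. They must allocate the same locations of $F$, so
that it yields a heap. Finally, they must have the same type, so that this heap
still violates $\Psi$. The number of combinations is at most
\[
H = p\,|F|^n \cdot 2^{|F|} \cdot 2^M .
\]

\begin{theorem}\label{thm:small}
If $\varphi \not\models \psi$, then there is a counterexample in which every
branch has at most $H$ nodes.
\end{theorem}

Up to renaming, only finitely many derivations obey this bound, and each of
them can be tested. This gives the main result of \cite{irs13}.

\begin{theorem}\label{thm:main}
Satisfiability and entailment are decidable for \btw. More generally,
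$\varphi \models \psi$ is decidable when $\varphi$ is a formula over an
established system and $\psi$ is a formula over a progressing and connected
system, both systems being part of the input.
\end{theorem}

\section{Conclusions}

The decidability of \btw{} follows from a pumping argument. Establishment makes
each subtree on the left share few locations with the rest of the heap, while
progress and connectivity make each derivation on the right cross such a
boundary only a few times. The height bound $H$ is doubly exponential in the
input, so the search takes elementary time. It does not reach the optimal time
bound of \cite{mpz23,eip21a}, and it does not provide the translation into MSO
of \cite{irs13}, which is of interest apart from decidability.

\appendix

\section{Proofs}\label{app:proofs}

\noindent{\bf Proof of Lemma \ref{lem:restrictions}:}
In a rule instance, aliases have the same value.

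(a) Progress gives one cell per node. For a child, take $i$ and $j$ as in the
connectivity condition. The address of the child's cell is the $i$-th argument
of its label, which is the $j$-th target of the parent's cell.

(b) At any node, an existential variable or allocated parameter has the same
value as a source at that node, or as an allocated parameter at a child. By
induction from the leaves, this value is the address of a cell of $t$. The
parameters at the root have the arguments of $A$ as values, and a parameter at
any other node has the value of a term at its parent. The claim follows by
induction from the root. \qed

\bigskip\noindent{\bf Proof of Lemma \ref{lem:exchange}:}
Let $t$ be a derivation of $\Psi(\vec{a})$ that yields $h_0 \uplus g'$.

\smallskip\noindent\emph{Cut.}
Call a node \emph{inner} if it carries a cell of $g'$, and \emph{outer}
otherwise. The root is outer. Call a non-root node \emph{crossing} if it is
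inner and its parent is outer, or conversely. At most $n$ crossing nodes are
children of the root. For any other crossing node, its cell and its parent's
cell lie one in $h_0$ and one in $g'$. By Lemma~\ref{lem:restrictions}(a) the
address of its cell occurs in both heaps, so it is in $F$ by (\ref{eq:share}).
Distinct nodes have distinct addresses, hence there are at most $n+|F| = K$
crossing nodes.

Each maximal connected set of inner nodes, with its outer children as open
leaves, is a partial derivation. Together these form a forest $f$ that yields
$g'$. The border $b$ of $f$ lists the labels of the crossing nodes, each node
once. So $b$ mentions at most $nK$ locations, and some renaming $\pi$ that
fixes $F$ sends them all into $X$. Then $\pi b$ is small, and by (R),
\[
\langle \pi b,\ \dom(\pi g') \cap X \rangle ~\in~ T(g') ~=~ T(g).
\]

\noindent\emph{Paste.}
Thus some forest $f^*$ with border $\pi b$ yields a copy $g^*$ of $g$ with
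$\dom(g^*) \cap X = \dom(\pi g') \cap X$. As $\pi g'$ and $\pi h_0$ are
disjoint, $g^*$ and $\pi h_0$ have no common address in $X$. By applying to
$f^*$ and $g^*$ a renaming that fixes $X$, which leaves the border unchanged,
we may assume that they have no common address outside $X$ either. In $\pi t$,
replace each member of $\pi f$ by the corresponding member of $f^*$. By (S),
and since $\pi$ fixes $\vec{a}$, we obtain
\[
\pi h_0 \uplus g^* \models \Psi(\vec{a}).
\]

\noindent\emph{Rename back.}
Write $g^* = \sigma g$, where the renaming $\sigma$ fixes $F$. By
(\ref{eq:share}), the sets $\loc(h_0) \setminus F$ and $\loc(g) \setminus F$
are disjoint, and so are $\loc(\pi h_0) \setminus F$ and
$\loc(\sigma g) \setminus F$. Hence the map that is the identity on $F$, agrees
with $\pi$ on $\loc(h_0) \setminus F$, and agrees with $\sigma$ on
$\loc(g) \setminus F$, is well defined and injective. It extends to a renaming
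that fixes $\vec{a}$ and sends $h_0 \uplus g$ to $\pi h_0 \uplus g^*$. By (R),
$h_0 \uplus g \models \Psi(\vec{a})$. \qed

\bigskip\noindent{\bf Proof of Theorem \ref{thm:small}:}
Let $t$ be a counterexample with the fewest nodes, and let $\Phi(\vec{a})$ be
its root label. After a renaming, $\vec{a}$ is a tuple over $F$. For a node
$v$, let $A_v$ be its label and $g_v$ the heap yielded by its subtree. Since
$|F| = 2n+1$, we can choose a renaming $\pi_v$ that fixes $\vec{a}$ and sends
the arguments of $A_v$ into $F$. Associate with $v$ the triple
\[
\big\langle\, \pi_v A_v,~~ \dom(\pi_v g_v) \cap F,~~ T(\pi_v g_v) \,\big\rangle .
\]
There are at most $H$ such triples. Suppose that some branch has more than $H$
nodes. Then a node $u$ and a proper descendant $v$ of $u$ have the same triple.
Let $A$ be its first component.

The counterexample $\pi_u t$ yields a heap $h_0 \uplus g$, where
$g = \pi_u g_u \models A$. Choose a copy $g'$ of $\pi_v g_v$ such that
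\begin{equation}\label{eq:fresh}
\dom(g') \cap \loc(h_0) \subseteq F .
\end{equation}
As the triples agree, $\dom(g') \cap F = \dom(g) \cap F$ and $T(g') = T(g)$.
The first equality and (\ref{eq:fresh}) show that $g'$ is disjoint from $h_0$.
The arguments of $A$ lie in $F$, so the subtree at $v$, renamed in the same way
as its heap, is a derivation of $A$ that yields $g'$. Put it in place of the
subtree at $u$ in $\pi_u t$. The result is a derivation of $\Phi(\vec{a})$ that
yields $h_0 \uplus g'$ and has fewer nodes than $t$. By the choice of $t$,
\[
h_0 \uplus g' \models \Psi(\vec{a}).
\]
The heaps $g$, $g'$ and $h_0 \uplus g'$ satisfy ground atoms whose arguments
lie in $F$, so they are closed by Lemma~\ref{lem:restrictions}(b). A location
of $\loc(h_0) \setminus F$ is therefore an address of $h_0 \uplus g'$, and by
(\ref{eq:fresh}) it is not an address of $g'$. So $h_0$ is closed too. Now
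Lemma~\ref{lem:exchange} gives $h_0 \uplus g \models \Psi(\vec{a})$,
contradicting the fact that $\pi_u t$ is a counterexample. \qed

\bigskip\noindent{\bf Proof of Theorem \ref{thm:main}:}
A derivation with at most $N$ nodes mentions at most $nN$ locations besides
$\nul$. Hence, up to renamings that fix a given finite set $Y$, there are
finitely many such derivations. They can be listed by drawing all values from
$Y$, $\nul$ and $nN$ further locations.

This first shows that $h \models \Psi(\vec{a})$ is decidable for given $h$ and
$\vec{a}$. Indeed, a derivation witnessing it has $|\dom(h)|+1$ nodes, and we
let $Y$ consist of $\loc(h)$ and the entries of $\vec{a}$.

Next, by Theorem~\ref{thm:small}, if $\varphi \not\models \psi$ then there is a
counterexample with at most $(n+1)^H$ nodes. List the derivations of at most
this size, up to renaming. For each one that derives some $\Phi(\vec{a})$ and
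yields a heap $h$, test whether $h \models \Psi(\vec{a})$. The entailment holds
if and only if all the tests succeed.

Finally, $\varphi$ is satisfiable if and only if it does not entail
$\exists z .~ \emp \wedge z \neq z$. \qed

\end{document}
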